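\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MaxBas}{MaxBas}
\newcommand{\IN}{{I\! N}}
\newcommand{\De}{\Delta}
\newcommand{\sbe}{\subseteq}

\begin{document}

\title{A short proof of the Blok--Sagan theorem on the external order for matroid bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blok and Sagan~\cite{bs} determined the homotopy type of Las Vergnas'
external lattice of an ordered matroid $M$: it is that of the
independence complex of $M^*|T$, where $T$ is the top base. Their proof
passes through a formula for joins, a complex on the atoms, and the
Nerve Theorem. We give a direct proof which needs only two base
exchanges and a straight-line homotopy. It shows that the order complex
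of the lattice contains the barycentric subdivision of the independence
complex and collapses onto it. As a consequence, the order complex has a
perfect discrete Morse function, which answers a question from the same
paper.
\end{abstract}

\section{The external order}

In 2001, Las Vergnas~\cite{lv} used external activity to arrange the
bases of an ordered matroid into a lattice. In the examples he worked
out, the M\"obius function of this lattice frequently vanished. Two years
later, Blok and Sagan~\cite{bs} accounted for this by proving that the
order complex has the homotopy type of a certain matroid complex, one
which in many cases is a cone. Since then, the active orders have been
used by Ardila, Castillo, and Samper~\cite{acs} to shell other complexes,
and Gillespie~\cite{gil} has extended the external order to all
independent sets. But we know of no second proof of the Blok--Sagan
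theorem.

Our aim is to give a short one, by finding the matroid complex inside the
order complex. The definitions occupy the remainder of this section. In
the next, we attach a base to each face of the matroid complex and
determine which bases lie below it. The theorem is proved in the third
section, where we also compare the argument with earlier work. Section~4
has two applications, and we end with a problem.

Let $M$ be a matroid on a finite, linearly ordered set $E$, which we take
to be $\{1,2,\ldots,n\}$. Braces around singletons will be omitted. A
subset of $E$ is {\em spanning\/} if it contains a base. So $S$ is
independent in the dual matroid $M^*$ exactly when $E-S$ is spanning.

If $B$ is a base and $e\in E-B$, then $B\cup e$ contains a unique circuit
$C(B,e)$, and removing any element of this circuit from $B\cup e$ leaves
a base. The set of {\em externally active\/} elements for $B$ is
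$$
\Ext(B)=\{e\in E-B\ :\ e=\min C(B,e)\},
$$
and the {\em external order\/} on bases is given by
$$
A\le B\iff A\sbe B\cup\Ext(B).
$$
Adjoining a least element $\hat0$ produces Las Vergnas' lattice $L(M)$,
whose top element is denoted $T$. We will use only that $\le$ is a
partial order.\footnote{For completeness, write
$B_{\ge e}=\{b\in B:b\ge e\}$. Then $a\in B\cup\Ext(B)$ if and only if
$B_{\ge a}$ spans $a$. So $A\le B$ if and only if $B_{\ge e}$ spans
$A_{\ge e}$ for all $e$. This relation is reflexive and transitive. It
forces $|A_{\ge e}|\le|B_{\ge e}|$ for all $e$, and so is antisymmetric.}

\section{Heaviest bases}

Let the {\em weight\/} of a base be the sum of its elements. The
following lemma consists of the two familiar optimality conditions for a
base of maximum weight.

\begin{lem}
\label{exchange}
Let $B$ be a base of $M$.
\begin{itemize}
\item[{\rm(a)}] If $B$ has maximum weight among the bases contained in a
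set $F\sbe E$, then $F\sbe B\cup\Ext(B)$.
\item[{\rm(b)}] In all cases, $T\cap\Ext(B)=\emptyset$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Take $e\in F-B$ and let $f=\min C(B,e)$. If $f<e$, then
$(B\cup e)-f$ is a heavier base in $F$. So $f=e$, that is,
$e\in\Ext(B)$.

(b) By (a) with $F=E$, a base of maximum weight lies above every base, so
it is $T$. Suppose that $t\in T$ is the minimum of a circuit $C$. Since
$C-t$ spans $t$ and $T-t$ does not, some $e\in C-t$ is not spanned by
$T-t$. Then $(T-t)\cup e$ is a base heavier than $T$, a contradiction.
\end{proof}

For each $S\sbe T$ such that $E-S$ is spanning, let $B_S$ be a base of
maximum weight among those contained in $E-S$.

\begin{cor}
\label{key}
For every such $S$ and every base $A$,
\begin{itemize}
\item[{\rm(a)}] $T-B_S=S$, and
\item[{\rm(b)}] $A\le B_S$ if and only if $S\sbe T-A$.
\end{itemize}
\end{cor}
\begin{proof}
The two parts of the lemma give the two inclusions in
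$$
B_S\cup\Ext(B_S)=E-S.
$$
So $A\le B_S$ means that $A$ misses $S$, which is (b). Intersecting both
sides with $T$ and using Lemma~\ref{exchange}(b) gives $B_S\cap T=T-S$,
which is (a).
\end{proof}

\section{The homotopy equivalence}

Write $\De(M)$ for the {\em order complex\/} of $L(M)$. Its vertices are
the bases other than $T$, and its faces are the nonempty chains of such
bases. The faces of the {\em independence complex\/} $\IN(M^*|T)$ are the
nonempty $S\sbe T$ for which $E-S$ is spanning. Here is the main result
of~\cite{bs}, with $\tilde H_i$ standing for reduced integral homology.

\begin{thm}[Blok--Sagan]
\label{main}
Every ordered matroid $M$ satisfies
$$
\De(M)\simeq\IN(M^*|T).
$$
In particular, $\tilde H_i(\De(M))\cong\tilde H_i(\IN(M^*|T))$ whenever
$i\ge-1$.
\end{thm}
\begin{proof}
Call a base {\em special\/} if it is $B_S$ for a face $S$ of
$\IN(M^*|T)$. By Corollary~\ref{key}, these bases are different from $T$
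and from each other, and
\begin{equation}
\label{embed}
B_S\le B_R\iff R\sbe S.
\end{equation}
So the chains of special bases form a subcomplex $\Sigma$ of $\De(M)$
which is a copy of the barycentric subdivision of $\IN(M^*|T)$.

We now delete the nonspecial vertices one at a time, always taking one,
$A$, which is maximal among the nonspecial vertices still present. The
set $S=T-A$ is nonempty and misses the base $A$, so it is a face of
$\IN(M^*|T)$, and $A<B_S$ by Corollary~\ref{key}(b). Any remaining vertex
above $A$ is special, say $B_R$. Then $R\sbe S$ by
Corollary~\ref{key}(b), and so $B_S\le B_R$ by~\eqref{embed}. Hence every
remaining chain through $A$ is still a chain when $B_S$ is added to it.

We can therefore slide $A$ along an edge to $B_S$, keeping the other
vertices fixed and extending linearly over each face, without leaving the
current complex. This is a strong deformation retraction onto the complex
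with $A$ deleted. After the last deletion, what is left is $\Sigma$.
\end{proof}

Loops and coloops need no separate treatment. If $T$ is the only base,
then both complexes are empty.

To illustrate, let $M$ be the uniform matroid of rank two on
$\{1,2,3,4\}$. Then $T=34$, the complex $\IN(M^*|T)$ is a single edge,
and $\De(M)$ is the path
$$
13<23>12<24>14.
$$
The special bases $B_4=23$, $B_{34}=12$, and $B_3=24$ make up the
subdivided edge. The proof slides $13$ to $23$ and $14$ to $24$.

Let us compare this with the original argument, using the numbering of
the arXiv version of~\cite{bs}. Blok and Sagan study how $L(M)$ and its
rank function behave under restriction (2.1, 2.2, and 2.5), derive a
formula for joins (2.3), and decide which sets of atoms have join $T$
(2.4). They then pass from $\De(M)$ to a complex on the atoms by a
theorem of Lakser, and from there to $\IN(M^*|T)$ by the Nerve Theorem.
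All of this rests on Las Vergnas' theorem that $L(M)$ is a graded
lattice. The proof above uses none of these three theorems, and makes no
mention of joins, atoms, or the grading.

Its ingredients do have antecedents. The base $B_S$ is $\MaxBas(E-S)$ in
the notation of~\cite{lv,bs}, and the sets $E-S$ already occur when Blok
and Sagan identify their nerve. The facts in Lemma~\ref{exchange} are
used in their paper, and are also part of Gillespie's
description~\cite{gil} of external activity as a convex geometry. The
deletion procedure is a standard way to see that a closure operator on a
poset, here $A\mapsto B_{T-A}$, preserves homotopy type; see
Bj\"orner~\cite[Corollary~10.12]{bj:tm} for that fact. We have followed
the order of deletion used by Kozlov~\cite[Theorem~2.1]{koz}, and the
single step goes back to Stong~\cite{sto}. What we have added is the
observation that $A\mapsto T-A$ and $S\mapsto B_S$ form a Galois
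connection which links the two complexes directly.

\section{Applications}

First, the M\"obius function $\mu$ of $L(M)$ can be read off from
Corollary~\ref{key} with no topology at all. In the next statement, $S$
ranges over the independent sets of $M^*|T$, including $\emptyset$, for
which $B_\emptyset=T$.

\begin{prop}
We have $\mu(B_S,T)=(-1)^{|S|}$, and $\mu(A,T)=0$ for all other bases
$A$. Consequently $\mu(\hat0,T)=-\sum_S(-1)^{|S|}$.
\end{prop}
\begin{proof}
For any base $A$, Corollary~\ref{key} shows that the proposed values,
summed over the interval $[A,T]$, give $\sum_{S\sbe T-A}(-1)^{|S|}$. This
is $1$ if $A=T$ and $0$ otherwise, which is the recursion defining $\mu$.
The same recursion at $\hat0$ gives the last formula.
\end{proof}

The values at the bases can also be deduced from Gillespie's
theorem~\cite{gil} that the bases form an upper order ideal in a
meet-distributive lattice.

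Second, Blok and Sagan~\cite[Section~6]{bs} asked whether Forman's
discrete Morse theory~\cite{for} can handle their nonshellable examples.
Call a discrete Morse function {\em perfect\/} if, in each dimension, the
number of critical faces equals the Betti number. We will quote three
results, none of which was needed for Theorem~\ref{main}. The
independence complex of a matroid is pure and
shellable~\cite[Theorem~7.3.3]{bj:hs}. The barycentric subdivision of a
pure shellable complex is pure and shellable~\cite{bj:scm}. And a
nonempty pure shellable complex has a perfect discrete Morse
function~\cite{cha}.

\begin{prop}
If $M$ has more than one base, then $\De(M)$ collapses onto $\Sigma$ and
has a perfect discrete Morse function.
\end{prop}
\begin{proof}
Consider the step in the proof of Theorem~\ref{main} at which $A$ is
deleted. The faces containing $A$ fall into pairs
$(\sigma,\sigma\cup\{B_S\})$ with $B_S\notin\sigma$. As in~\cite{koz},
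removing these pairs in order of decreasing dimension is a sequence of
elementary collapses. So $\De(M)$ collapses onto $\Sigma$.

By the quoted results, $\Sigma$ has a perfect discrete Morse function.
Put the pairs back in reverse order, giving the two faces of each pair a
common value larger than all the values assigned so far. This yields a
discrete Morse function on $\De(M)$ with the same critical faces. Since
$\De(M)$ and $\Sigma$ have the same Betti numbers, it is perfect.
\end{proof}

\section{An open problem}

Blok and Sagan also asked for a version of Theorem~\ref{main} for the
order of Las Vergnas which combines external and internal activity. Our
argument does not address this, since Corollary~\ref{key} describes only
the external relations. Is there a family of bases in the combined order
which can play the part of the $B_S$?

\end{document}
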